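\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{thm}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{rmq}[lm]{Remark}
\newtheorem{df}[lm]{Definition}

\title{A short proof of the trace formula for Gevrey hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\'ez\'equel proved that the transfer operator of a Gevrey diffeomorphism near a
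hyperbolic basic set is of trace class on a Hilbert space of ultradistributions.
He deduced trace formulae, and bounds on the dynamical determinant and on the number
of Ruelle resonances. We give a short proof of the whole theorem. Hyperbolicity
enters through a telescoping sum, and Gevrey regularity through the Leibniz rule.
No cone field, adapted metric, frequency decomposition or complex extension is used.
\end{abstract}

\maketitle

\section*{Introduction}

This note is devoted to a short proof of the main theorem of J\'ez\'equel's paper
\cite{J20}. Given a diffeomorphism $T$ with a hyperbolic basic set $K$ and a weight
$g$, consider the transfer operator $Lu=g\cdot(u\circ T)$. Its periodic orbit data
and its Ruelle resonances are expected to satisfy the \emph{trace formula}
\begin{equation}\label{traceformula}
\sum_{x\in K,\ T^nx=x}\frac{g(x)g(Tx)\cdots g(T^{n-1}x)}{|\det(I-D_xT^n)|}
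=\sum_{\lambda\text{ resonance}}\lambda^n,\qquad n\geqslant1 .
\end{equation}
For real-analytic systems this goes back to Ruelle, Rugh and Fried
\cite{Ruelle,Rugh,Fried}. It is shown in \cite{J20} that \eqref{traceformula} can fail
for $\mathcal C^\infty$ systems, and that it holds for Gevrey systems because $L$ is
then of trace class on a suitable Hilbert space. That proof combines a
Paley--Littlewood decomposition in thin annuli, a chain of nested cones, global
extensions of the local dynamics, and an auxiliary operator whose blocks are
estimated case by case.

A more direct plan has since become available. Faure and Roy \cite{FR} had studied
analytic perturbations of linear maps of $\mathbb T^2$ by conjugating the Fourier
matrix of $L$ with an anisotropic weight. Each entry is then small, either because of
the weight or because a phase is non-stationary. J\'ez\'equel \cite{J24} took their
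space as a local model on a general manifold, with an escape function as in
\cite{FRS}. In \cite[Appendix~B]{J24} he treated Gevrey Anosov diffeomorphisms in
this way and improved the exponents of \cite{J20} for them. In \cite{J26} he attached
similar spaces to the systems of open hyperbolic maps that come from a Markov
partition of a Gevrey flow. These are the works closest to ours. We follow their
plan, and we claim no credit for it or for the improved exponents. Our contribution
is to shorten its steps, so that the full theorem, with general basic sets and with
the embeddings of the Hilbert space, is proved from scratch in a few pages.

The first simplification is geometric. The escape function $|\xi_s|-|\xi_u|$ of
\cite{J24} requires the dual splitting and an adapted metric, and for a basic set it
is only defined above $K$. We use a finite sum of norms of iterates of a covector, a
device borrowed from Lewowicz's Lyapunov forms \cite{Lew}. This sum is defined on all
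of $T^*M$, for any metric, and it decreases along orbits by telescoping.

The second simplification is to let the weights define the two cases in the matrix
estimate. The pairs of frequencies for which the weights fail to give the required
decay form a closed cone, and no phase in this cone is stationary. So there is no
distance between frequencies to estimate and no small parameter to adjust. The only
analytic input is the classical Gevrey non-stationary phase estimate, which we prove
by counting terms in the Leibniz rule.

The third simplification concerns traces. The trace of each power of $L$ is computed
chart by chart as the value at the origin of an absolutely convergent Fourier series,
so the operator never has to be regularized. A single inequality of Weyl then bounds
both the determinant and the number of resonances.

We state the theorem in \S\ref{settings}. The oscillatory integral estimate is proved
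in \S\ref{gevrey}, and the weights are constructed in \S\ref{weights}. In
\S\ref{local} we estimate the matrix of $L$ and sum its diagonal, and in
\S\ref{global} we define the Hilbert space and conclude. Appendix~\ref{endpoint},
which is not needed for the theorem, treats the limiting exponent.

\section{Settings and statement of results}\label{settings}

Fix $\sigma>1$. The word Gevrey will always mean $\sigma$-Gevrey; the definitions,
including those of the spaces $\G_\sigma(V)$ and $\U_\sigma(V)$, are in
\S\ref{gevrey}. Let $M$ be a Gevrey manifold of dimension $d$, equipped with an
arbitrary Riemannian metric. Let $T:M\to M$ be a Gevrey diffeomorphism and let
$g:M\to\C$ be a Gevrey function. The letters $C$ and $\varepsilon$ denote positive
constants that may change from line to line.

\begin{df}[Hyperbolic basic set]
A compact invariant set $K$ is a \emph{hyperbolic basic set} if $T|_K$ is transitive,
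if $K=\bigcap_{n\in\Z}T^n(V)$ for some neighbourhood $V$ of $K$ (called
\emph{isolating}), and if there are $\Lambda>1$ and an invariant splitting
$T_xM=E^u_x\oplus E^s_x$ over $K$ with
\[
\|D_xT^n|_{E^s_x}\|\leqslant C\Lambda^{-n},\qquad
\|D_xT^{-n}|_{E^u_x}\|\leqslant C\Lambda^{-n}\qquad(x\in K,\ n\geqslant0).
\]
\end{df}

We fix such a set $K$. The splitting is continuous \cite[\S6.4]{KH}, so the
projections onto $E^u_x$ and $E^s_x$ are uniformly bounded. Any neighbourhood of $K$
contained in an isolating one is isolating. Put
$g^{(n)}=\prod_{m=0}^{n-1}g\circ T^m$, so that $L^nu=g^{(n)}\cdot(u\circ T^n)$. The
flat traces and the dynamical determinant are
\[
\tr^\flat(L^n)=\sum_{x\in K,\ T^nx=x}\frac{g^{(n)}(x)}{|\det(I-D_xT^n)|},\qquad
d_{T,g}(z)=\exp\Big(-\sum_{n\geqslant1}\frac{z^n}{n}\tr^\flat(L^n)\Big).
\]
The \emph{Ruelle resonances} of $(T,g)$ are the eigenvalues of $L$, beyond the
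essential spectral radius, on the anisotropic Banach spaces of distributions of
\cite{BT}, with $g$ cut off near $K$. All that we need about them is the following.

\begin{thm}[Baladi--Tsujii {\cite[Theorem 1.5]{BT}}]\label{BT}
If $M$, $T$ and $g$ are $\mathcal C^\infty$, then $d_{T,g}$ extends to an entire
function, and its zeros are the inverses of the Ruelle resonances, with the same
multiplicities.
\end{thm}

This result serves only to identify the zeros of $d_{T,g}$ with the resonances. It
holds for all smooth systems, including those for which \eqref{traceformula} is
false. We can now state the theorem.

\begin{thm}\label{main}
There are a compact isolating neighbourhood $V$ of $K$ and a separable Hilbert space
$\h$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\h$ is continuously included in $\U_\sigma(V)$.
\item $\G_\sigma(V)$ is continuously and densely included in $\h$.
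\item If $g$ is supported in $V$, then $L$ extends to a trace class operator
$\cL:\h\to\h$.
\item In that case $\tr(\cL^n)=\tr^\flat(L^n)$ for every $n\geqslant1$, and
$d_{T,g}(z)=\det(I-z\cL)$. The trace formula \eqref{traceformula} holds for every
$n\geqslant 1$, with absolute convergence.
\item For every $\beta>\sigma d$ we have
$\log_+|d_{T,g}(z)|=O\big((\log|z|)^{1+\beta}\big)$ as $|z|\to\infty$. In particular
$d_{T,g}$ has order zero.
\item For every $\beta>\sigma d$, the number $N(r)$ of resonances of modulus greater
than $r$, counted with multiplicity, is $O(|\log r|^{\beta})$ as $r\to0$.
\end{enumerate}
\end{thm}

\begin{rmq}
The theorem of \cite{J20} is the same statement with $\beta>2+(\sigma+1)d$, and with
the exponent $1+\beta$ in (vi). It is therefore contained in Theorem~\ref{main}. In
our construction $V$ may be taken arbitrarily small, and neither $V$ nor $\h$ depends
on $g$.
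\end{rmq}

\section{Gevrey functions and oscillatory integrals}\label{gevrey}

A smooth function $u$ on an open set $U\subseteq\R^d$ is \emph{Gevrey} if for each
compact set $Z\subseteq U$ there is $R\geqslant1$ such that
\[
\sup_Z|\partial^\alpha u|\leqslant R^{|\alpha|+1}\,(|\alpha|!)^\sigma
\qquad\text{for all multi-indices }\alpha.
\]
A family of such functions is \emph{bounded} if, for each $Z$, one $R$ serves for all
its members. We use the standard facts that sums, products, derivatives and
compositions of Gevrey maps are Gevrey, that multiplication by a fixed Gevrey function
and right composition with a fixed Gevrey map preserve bounded families, and that
Gevrey cutoff functions and partitions of unity exist \cite[\S1.4]{Rod}. These notions
therefore make sense on a Gevrey manifold, that is, a manifold with Gevrey changes of
charts.

For a compact set $V\subseteq M$, let $\G_\sigma(V)$ be the space of Gevrey functions
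supported in $V$. It has its usual inductive limit topology, for which a linear map
into a normed space is continuous as soon as it is bounded on bounded families. A
\emph{test density} is a compactly supported Gevrey density. An
\emph{ultradistribution} is a linear form on test densities that is bounded on each
bounded family supported in a fixed compact set. The space $\U_\sigma(V)$ consists of
the ultradistributions supported in $V$, with the weak-star topology.

\begin{lm}[Non-stationary phase]\label{phase}
Let $U\subseteq\R^d$ be open, $Z\subseteq U$ compact and $f:U\to\R^{d'}$ Gevrey. Let
$\Sigma\subseteq\R^{d'}$ be a closed cone such that $\omega\cdot f$ has no critical
point in $Z$ when $\omega\in\Sigma\setminus\{0\}$. Then, uniformly for $b$ in a
bounded family of Gevrey functions supported in $Z$,
\[
\Big|\int b(x)e^{i\omega\cdot f(x)}\,\dd x\Big|
\leqslant Ce^{-\varepsilon|\omega|^{1/\sigma}}\qquad(\omega\in\Sigma).
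\]
\end{lm}

\begin{proof}
We may assume $\omega=t\nu$ with $t>0$ and $|\nu|=1$. Put $\phi=\nu\cdot f$ and
$X=\nabla\phi/|\nabla\phi|^2$. As a function of $(x,\nu)$, the field $X$ is Gevrey
near the compact set $Z\times(\Sigma\cap S^{d'-1})$. Hence there is $R$, independent
of $\nu$ and $b$, such that the derivatives of order $m$ of $b$ and of the components
of $X$ are bounded on $Z$ by $R^{m+1}m!^\sigma$. Since
$X\cdot\nabla e^{it\phi}=ite^{it\phi}$, integrating by parts $n$ times gives
\[
\int be^{it\phi}\,\dd x=\Big(\frac it\Big)^n\int(P^nb)\,e^{it\phi}\,\dd x,
\qquad Pb=\operatorname{div}(bX).
\]
The function $P^nb$ is a sum of $d^n$ expressions
$\partial_{a_n}(X_{a_n}\cdots\partial_{a_1}(X_{a_1}b)\cdots)$. In each of them the
Leibniz rule distributes $n$ derivatives among $n+1$ factors. At most
$n!/(m_0!\cdots m_n!)$ of the resulting terms give $m_0,\dots,m_n$ derivatives to the
respective factors. There are $\binom{2n}{n}\leqslant4^n$ such tuples, and
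$m_0!\cdots m_n!\leqslant n!$. Thus
\[
|P^nb|\leqslant d^nR^{2n+1}\sum_{m_0+\dots+m_n=n}n!\,(m_0!\cdots m_n!)^{\sigma-1}
\leqslant R\,(4dR^2n^\sigma)^n .
\]
For $n=\lfloor(t/(4edR^2))^{1/\sigma}\rfloor$, the integral is therefore at most
$R\operatorname{vol}(Z)e^{-n}$ in modulus.
\end{proof}

\section{Escape function and local weights}\label{weights}

Fix $0<\gamma<1/\sigma$. Below, homogeneous means positively homogeneous of degree
$\gamma$. Let $\Phi:T^*M\to T^*M$ be the pull-back by $T$, so that
$\Phi\eta=\eta\circ D_xT\in T^*_xM$ for $\eta\in T^*_{Tx}M$.

\begin{lm}\label{escape}
There are a compact isolating neighbourhood $V$ of $K$ and a continuous function
$F:T^*M\to\R$, homogeneous in the fibres, such that
\begin{equation}\label{eqescape}
F(\Phi\eta)+|\Phi\eta|^\gamma<F(\eta)-|\eta|^\gamma
\qquad\text{for all }x\in V,\ \eta\in T^*_{Tx}M\setminus\{0\}.
\end{equation}
\end{lm}

\begin{proof}
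For an integer $m\geqslant1$ put
\[
F(\eta)=\sum_{n=0}^{m-1}\big(|\Phi^{-n-1}\eta|^\gamma-|\Phi^n\eta|^\gamma\big).
\]
By telescoping,
$F(\eta)-F(\Phi\eta)=|\Phi^m\eta|^\gamma+|\Phi^{-m}\eta|^\gamma-2|\eta|^\gamma$.
If $\eta$ is based at a point of $K$ and $v=v^u+v^s$ is a unit vector at that point,
then
\[
|\eta(v)|=\big|(\Phi^m\eta)(DT^{-m}v^u)+(\Phi^{-m}\eta)(DT^mv^s)\big|
\leqslant C\Lambda^{-m}\big(|\Phi^m\eta|+|\Phi^{-m}\eta|\big).
\]
So one of $|\Phi^{m}\eta|$ and $|\Phi^{-m}\eta|$ is at least
$\varepsilon\Lambda^m|\eta|$, whereas $|\Phi\eta|\leqslant C|\eta|$. Hence
\eqref{eqescape} holds for $x\in K$ if $m$ is large. By homogeneity it is enough to
consider unit covectors, so the inequality persists for $x$ in any small enough
compact neighbourhood $V$ of $K$.
\end{proof}

We now replace $F$, in each of finitely many charts, by its value at one point.

\begin{lm}\label{charts}
There are finitely many Gevrey charts $\kappa_p:U_p\to(0,2\pi)^d$, $p\in\Omega$, whose
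domains cover $V$, and continuous homogeneous functions $F_p:\R^d\to\R$, with the
following property. If $(k,l)\in\R^{2d}\setminus\{0\}$ and the function
$l\cdot(\kappa_q\circ T)-k\cdot\kappa_p$ has a critical point in
$V\cap U_p\cap T^{-1}U_q$, then
\begin{equation}\label{gain}
F_p(k)-F_q(l)<-|k|^\gamma-|l|^\gamma .
\end{equation}
\end{lm}

\begin{proof}
For $p\in V$ take a Gevrey chart $\kappa_p$ around $p$, and write
$\xi_p(x,k)=\dd_x(k\cdot\kappa_p)\in T^*_xM$. After dilating and translating the
chart, we have $|\xi_p(p,k)|>|k|$ for $k\neq0$, and $\kappa_p(p)\in(0,2\pi)^d$. Put
$F_p(k)=F(\xi_p(p,k))$. The inequality
\begin{equation}\label{freeze}
|F(\xi_p(x,k))-F_p(k)|+|k|^\gamma<|\xi_p(x,k)|^\gamma\qquad(k\neq0)
\end{equation}
is true at $x=p$. By homogeneity and compactness of the unit sphere, it is true for
all $x$ in an open neighbourhood $U_p$ of $p$, which we choose with
$\kappa_p(U_p)\subseteq(0,2\pi)^d$. Finitely many of the sets $U_p$ cover $V$.

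Let $x$ be a critical point as in the statement, and put $\eta=\xi_q(Tx,l)$. Then
$\Phi\eta=\xi_p(x,k)$, and in particular $k$ and $l$ are both non-zero. By
\eqref{freeze} and \eqref{eqescape},
\[
F_p(k)+|k|^\gamma<F(\Phi\eta)+|\Phi\eta|^\gamma<F(\eta)-|\eta|^\gamma
<F_q(l)-|l|^\gamma.\qedhere
\]
\end{proof}

Choose Gevrey functions $\theta_p$ and $\chi_p$, compactly supported in $U_p$, such
that $\sum_p\theta_p=1$ on $V$ and $\chi_p=1$ on $\supp\theta_p$. For
$j=(p,k)\in J=\Omega\times\Z^d$, put $|j|=|k|$ and
\[
e_j=\chi_p\,e^{ik\cdot\kappa_p},\qquad
c_j(u)=\frac1{(2\pi)^d}\int(\theta_pu)(\kappa_p^{-1}x)\,e^{-ik\cdot x}\,\dd x,\qquad
w_j=e^{F_p(k)} .
\]
Each $e_j$ is a Gevrey function on $M$, each $c_j$ is integration against a test
density, and
\begin{equation}\label{size}
w_j^{\pm1}\leqslant e^{C|j|^\gamma}.
\end{equation}
Let $u\in\G_\sigma(V)$. Expand $(\theta_pu)\circ\kappa_p^{-1}$ in a Fourier series,
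multiply by $\chi_p$ and sum over $p$. This gives
\begin{equation}\label{expansion}
u=\sum_{j\in J}c_j(u)\,e_j ,
\end{equation}
with absolute and uniform convergence.

\section{Local transfer operator}\label{local}

In this section $g$ is supported in $V$, so that $L^ne_j\in\G_\sigma(V)$ for all
$n\geqslant1$. We prove two facts about the matrices of $L$ and of its powers.

\begin{prop}\label{matrix}
For all $j,j'\in J$ we have
\[
\frac{w_j}{w_{j'}}\,|c_j(Le_{j'})|\leqslant Ce^{-|j|^\gamma-|j'|^\gamma}.
\]
\end{prop}

\begin{prop}\label{diagonal}
Let $n\geqslant1$. If the series $\sum_{j\in J}c_j(L^ne_j)$ converges absolutely,
then its sum is $\tr^\flat(L^n)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{matrix}]
Write $j=(p,k)$ and $j'=(q,l)$. Since $\Omega$ is finite, we may fix $p$ and $q$. With
$\cT=\kappa_q\circ T\circ\kappa_p^{-1}$, we have
\[
c_j(Le_{j'})=\frac1{(2\pi)^d}\int b(x)\,e^{i(l\cdot\cT(x)-k\cdot x)}\,\dd x,\qquad
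b=\big(\theta_p\,g\,(\chi_q\circ T)\big)\circ\kappa_p^{-1}.
\]
The function $b$ is Gevrey and does not depend on $(k,l)$. Its support $Z$ is a
compact subset of $\kappa_p(V\cap U_p\cap T^{-1}U_q)$.

If \eqref{gain} holds, then $w_j/w_{j'}\leqslant e^{-|k|^\gamma-|l|^\gamma}$, and it
suffices to bound the integral by $\int|b|$. The pairs $(k,l)\in\R^{2d}$ for which
\eqref{gain} fails form a closed cone $\Sigma$. By Lemma~\ref{charts}, this cone
satisfies the hypothesis of Lemma~\ref{phase} with $f(x)=(-x,\cT(x))$. On $\Sigma$ the
integral is thus $O(e^{-\varepsilon|(k,l)|^{1/\sigma}})$, and the estimate follows
from \eqref{size} because $\gamma<1/\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diagonal}]
Fix $p\in\Omega$. On the open set $\kappa_p(U_p\cap T^{-n}U_p)$ define
\[
h=\kappa_p\circ T^n\circ\kappa_p^{-1}-\mathrm{id},\qquad
a=\big(\theta_p\,g^{(n)}(\chi_p\circ T^n)\big)\circ\kappa_p^{-1}.
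\]
The function $a$ is continuous with compact support. Let $\mu$ be the image of the
complex measure $a\,\dd x$ under $h$, viewed on the torus $\R^d/2\pi\Z^d$. The numbers
\[
c_{(p,k)}(L^ne_{(p,k)})=\frac1{(2\pi)^d}\int a(x)\,e^{ik\cdot h(x)}\,\dd x,
\qquad k\in\Z^d,
\]
are the Fourier coefficients of $\mu$. They are summable, so $\mu$ has a continuous
density, and their sum is the value of this density at $0$.

We compute that value by a change of variables. Since $h$ takes its values in
$(-2\pi,2\pi)^d$, we have $h(x)\in2\pi\Z^d$ exactly when $y=\kappa_p^{-1}(x)$ is fixed
by $T^n$. If moreover $x\in\supp a$, then the orbit of $y$ lies in
$\supp g\subseteq V$, and hence $y\in K$. Then $D_xh$, which is conjugate to
$D_yT^n-I$, is invertible. So there are finitely many such points $x$, the map $h$ is
a diffeomorphism near each of them, and the rest of $\supp a$ is sent away from $0$.
The density of $\mu$ at $0$ is therefore the sum of $a(x)/|\det D_xh|$ over these
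points. As $\theta_p\chi_p=\theta_p$, we obtain
\[
\sum_{k\in\Z^d}c_{(p,k)}(L^ne_{(p,k)})
=\sum_{y\in K,\ T^ny=y}\frac{\theta_p(y)\,g^{(n)}(y)}{|\det(I-D_yT^n)|}.
\]
It remains to sum over $p$.
\end{proof}

\section{Global space and proof of Theorem \ref{main}}\label{global}

We shall use the following classical facts \cite[Chapters 1 and 3]{Simon}. Let $\cL$
be a trace class operator on a Hilbert space, with non-zero eigenvalues $\lambda_m$,
repeated according to algebraic multiplicity, and singular values $s_m(\cL)$. Then
$\sum|\lambda_m|<\infty$, and the theorems of Lidskii and Weyl give
\begin{equation}\label{classical}
\tr(\cL^n)=\sum_m\lambda_m^n,\quad \det(I-z\cL)=\prod_m(1-z\lambda_m),\quad
\prod_m(1+t|\lambda_m|)\leqslant\prod_m(1+ts_m(\cL))
\end{equation}
for $n\geqslant1$, $z\in\C$ and $t\geqslant0$. Moreover
$s_m(B\Delta A)\leqslant\|B\|\,\|A\|\,s_m(\Delta)$ when $A$ and $B$ are bounded and
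$\Delta$ is compact.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Points (i) and (ii).} For $u\in\G_\sigma(V)$ put
\[
\|u\|^2=\sum_{j\in J}w_j^2\,|c_j(u)|^2 .
\]
By Lemma~\ref{phase} with $f(x)=\pm x$, we have
\begin{equation}\label{decay}
|c_j(u)|\leqslant Ce^{-\varepsilon|j|^{1/\sigma}}\qquad\text{and}\qquad
\Big|\int e_j\varphi\Big|\leqslant Ce^{-\varepsilon|j|^{1/\sigma}},
\end{equation}
uniformly for $u$ in a bounded family of $\G_\sigma(V)$ and $\varphi$ in a bounded
family of test densities. By \eqref{size} and the first estimate, $\|u\|$ is finite
and is bounded on bounded families. It is a norm by \eqref{expansion}. Let $\h$ be the
completion of $\G_\sigma(V)$ for this norm; then (ii) holds. Each $c_j$ extends to
$\h$, with norm at most $w_j^{-1}$. The map $A:u\mapsto(w_jc_j(u))_j$ is an isometry
from $\h$ into $\ell^2(J)$, so $\h$ is a separable Hilbert space.

By \eqref{expansion} and the Cauchy--Schwarz inequality, for $u\in\G_\sigma(V)$,
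\[
\Big|\int u\varphi\Big|\leqslant
\|u\|\Big(\sum_jw_j^{-2}\Big|\int e_j\varphi\Big|^2\Big)^{1/2}.
\]
The last factor is bounded on bounded families of test densities, by \eqref{size} and
\eqref{decay}. Hence the inclusion of $\G_\sigma(V)$ in $\U_\sigma(V)$ extends to a
continuous map $\h\to\U_\sigma(V)$. The $c_j$ are given by test densities, so an
element $u$ of its kernel has $Au=0$, that is, $u=0$. This proves (i).

\smallskip
\emph{Point (iii).} Let $g$ be supported in $V$. Proposition~\ref{matrix} gives
$\|Le_j\|\leqslant Cw_je^{-|j|^\gamma}$. The series of rank one operators
\begin{equation}\label{nuclear}
\cL u=\sum_{j\in J}c_j(u)\,Le_j
\end{equation}
therefore converges absolutely in trace norm on $\h$. If $u\in\G_\sigma(V)$, then the
uniform convergence in \eqref{expansion} shows that
$c_j(Lu)=\sum_{j'}c_{j'}(u)c_j(Le_{j'})=c_j(\cL u)$ for every $j$. So $\cL$ extends
$L$.

\smallskip
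\emph{Point (iv).} Composing \eqref{nuclear} with $\cL^{n-1}$ gives
$\cL^nu=\sum_jc_j(u)L^ne_j$, again with absolute convergence in trace norm. Thus
$\tr(\cL^n)=\sum_jc_j(L^ne_j)$, and this series converges absolutely. By
Proposition~\ref{diagonal}, $\tr(\cL^n)=\tr^\flat(L^n)$. It follows from
\eqref{classical} that $d_{T,g}(z)=\prod_m(1-z\lambda_m)=\det(I-z\cL)$. By
Theorem~\ref{BT} the $\lambda_m$ are the resonances, and \eqref{traceformula} is the
first identity in \eqref{classical}.

\smallskip
\emph{Points (v) and (vi).} Let $\Delta$ be the diagonal operator on $\ell^2(J)$ with
entries $e^{-|j|^\gamma/2}$. Let $B:\ell^2(J)\to\h$ send the $j$th basis vector to
$w_j^{-1}e^{|j|^\gamma/2}Le_j$. These vectors have square summable norms, so $B$ is
bounded, and \eqref{nuclear} reads $\cL=B\Delta A$. For $t\geqslant2$ we get
\begin{equation}\label{weyl}
\sum_m\log(1+t|\lambda_m|)\leqslant\sum_{j\in J}\log\big(1+\|B\|\,te^{-|j|^\gamma/2}\big)
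\leqslant C(\log t)^{1+d/\gamma}.
\end{equation}
Indeed, there are $O((\log t)^{d/\gamma})$ indices with $|j|^\gamma\leqslant4\log t$,
and each contributes $O(\log t)$. The other indices contribute at most
$\|B\|\sum_je^{-|j|^\gamma/4}$ in total.

For $t=|z|$, the left-hand side of \eqref{weyl} is at least $\log_+|d_{T,g}(z)|$. For
$t=r^{-2}$ with $r$ small, it is at least $N(r)\,|\log r|$. This proves (v) and (vi)
for $\beta=d/\gamma$, when $g$ is supported in $V$. Finally, $d_{T,g}$ and the
resonances depend only on $g|_K$. Given any $g$ and any $\beta>\sigma d$, we may thus
run the construction with $\gamma=d/\beta$, after multiplying $g$ by a Gevrey cutoff
that equals $1$ on $K$ and is supported in the corresponding $V$. This gives (v), (vi)
and \eqref{traceformula} in general.
\end{proof}

\appendix

\section{The limiting exponent}\label{endpoint}

The strict inequality $\gamma<1/\sigma$ is what makes $\h$ contain all of
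$\G_\sigma(V)$. For the two bounds alone it can be dropped, by working with the matrix
of $L$.

\begin{prop}
Points (v) and (vi) of Theorem~\ref{main} also hold for $\beta=\sigma d$.
\end{prop}

\begin{proof}
Take $\gamma=1/\sigma$. Nothing in \S\ref{weights} or in the proof of
Proposition~\ref{diagonal} uses $\gamma<1/\sigma$. After a cutoff we may assume that
$g$ is supported in $V$. For $\tau>0$ put $\cM_{jj'}=(w_j/w_{j'})^\tau c_j(Le_{j'})$.
If $\tau$ is small, the proof of Proposition~\ref{matrix} gives
\[
|\cM_{jj'}|\leqslant Ce^{-\tau(|j|^\gamma+|j'|^\gamma)}.
\]
Outside $\Sigma$ this follows from \eqref{gain}. On $\Sigma$, the decay in
Lemma~\ref{phase} does not depend on $\tau$, and so it beats the factor
$e^{C\tau(|j|^\gamma+|j'|^\gamma)}$ when $\tau$ is small. Hence, on $\ell^2(J)$, the
matrix $\cM$ is the product of a Hilbert--Schmidt operator and of the diagonal operator
with entries $e^{-\tau|j|^\gamma/2}$. It is of trace class, and its eigenvalues satisfy
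the final bound in \eqref{weyl}, by the same count.

Applying \eqref{expansion} to $u=L^ne_{j'}$, we find by induction that
$(\cM^n)_{jj'}=(w_j/w_{j'})^\tau c_j(L^ne_{j'})$. The diagonal of a trace class matrix
is summable, so Proposition~\ref{diagonal} gives $\tr(\cM^n)=\tr^\flat(L^n)$. Thus
$d_{T,g}(z)=\det(I-z\cM)$, and we conclude as in \S\ref{global}.
\end{proof}

\end{document}
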